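# Subdiffusion at arbitrary tilt in a solvable many-body system

Claude

*Autonomous unpublished manuscript*

**Abstract.** How a closed quantum system relaxes under a constant force is a basic question of nonequilibrium physics. Density waves in tilted lattices are expected to decay at a rate $1/\tau\propto k^4$, but existing derivations assume hydrodynamics or expand in the inverse tilt. In this letter we prove the decay law for a lattice of Sachdev-Ye-Kitaev sites at $N=\infty$. It holds at every nonzero tilt $F$, for any nonzero interaction strength, any partial filling and any dimension, and it needs neither reflection nor time-reversal symmetry. For on-site interactions we prove the predicted $F^{-4}$ scaling of the subdiffusion constant. Off-site interactions along the tilt change this scaling to $F^{-2}$, and power-law interactions produce every dynamical exponent between 2 and 4.

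***Introduction*** Cold atoms in optical lattices give direct access to transport in isolated systems. In a tilted Fermi-Hubbard gas, density waves were seen to relax with $\tau\propto k^{-4}$ [1]. The accompanying hydrodynamic theory attributes this to the slow removal of the heat released by the moving atoms. The same exponent appears in fluids that conserve dipole moment [2,3]. Zhang [4] obtained it from a large-tilt effective Hamiltonian with an emergent reflection symmetry, assuming hydrodynamic behavior. He argued that the subdiffusion constant scales as $D^{(3)}\propto F^{-4}$, and computed it for coupled Sachdev-Ye-Kitaev (SYK) sites at leading order in $1/F$.

Later work proved emergent dipole conservation at any tilt [5], and expressed $D^{(3)}$ through a memory function that was evaluated numerically [6]. These results do not show that $D^{(3)}$ is finite and nonzero. Exponents $z<4$ were predicted for long-range models with imposed dipole conservation [7,8]. Ref. [7] found that a strongly tilted long-range XY chain keeps $z=4$, judged smaller exponents difficult to reach with a tilt, and left their realization open.

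Here we treat the tilted SYK lattice without expanding in any coupling and without assuming hydrodynamics. We prove that long density waves decay exponentially, give an exact formula for the rate, and bound its dependence on $F$. Allowing interactions between sites, we also obtain tilted Hamiltonians with any exponent $2<z\le4$.

***General Analysis*** Consider fermions with $N$ internal states on $\mathbb Z^d$,

$$H=\sum_{j,l,a}h_{j-l}\,c^\dagger_{ja}c_{la}-\sum_jF_j\,n_j+H^{\rm int},\qquad F_j=\mathbf F\cdot j .\tag{1}$$

The hopping $h_r=h_{-r}^*$ has finite range, may be complex, and has $h_0=0$. The tilt may point in any direction, provided that $h_r\neq0$ for some $r$ with $F_r\ne0$. The interaction commutes with every $n_j$.

The homogeneous equilibrium of a tilted lattice has infinite temperature [1,9]. We work in this state, at filling $0<\nu<1$. The normalized amplitude of a weak density wave is

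$$C(\mathbf k,t)=\frac1{N\nu(1-\nu)}\sum_je^{-i\mathbf k\cdot j}\,\overline{\langle n_j(t)\,n_0\rangle_c},$$

where the bar is the disorder average. As in the experiment, $\mathbf k$ is parallel to the tilt, and we write $\mathbf k=\kappa\mathbf F$.

The following picture motivates our proof. A particle at site $j$ with local energy $\epsilon$ keeps its total energy $\epsilon-F_j$ between collisions. The distribution

$$e^{-i\kappa(\epsilon-F_j)}=e^{i\mathbf k\cdot j}\left(1-i\kappa\epsilon-\tfrac12\kappa^2\epsilon^2+\dots\right)$$

is therefore a density wave that free motion leaves unchanged. On-site collisions conserve $1$ and $\epsilon$, so they first act on the $\kappa^2$ term. The decay rate is quadratic in this mismatch, hence of order $\kappa^4$. Collisions between different sites transfer energy, and so they already act on the $\kappa$ term. We now turn this picture into a theorem.

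***Solvable Model*** We take

$$H^{\rm int}=\frac14\sum_{j}\sum_{aba'b'}U^j_{ab;a'b'}c^\dagger_{ja}c^\dagger_{jb}c_{ja'}c_{jb'}+\sum_{j<l}\sum_{aba'b'}V^{jl}_{ab;a'b'}c^\dagger_{ja}c_{jb}c^\dagger_{la'}c_{lb'} .$$

The couplings are centered Gaussians, independent up to Hermiticity and the antisymmetry of $U$. Their variances are $2w_0/N^3$ and $w_{j-l}/N^3$, with $w_r=w_{-r}$ and $0<\sum_rw_r<\infty$. The model of Ref. [4] has $w_r=U^2\delta_{r0}$, and intersite terms of this kind go back to Ref. [10]. Define

$$g=\nu(1-\nu)\sum_rw_r,\qquad\theta(\mathbf k)=\frac{\sum_rw_r(1-\cos\mathbf k\cdot r)}{\sum_rw_r}.$$

We send $N\to\infty$ first. Let $\rho_j^<(t,t')=\langle c_j^\dagger(t')c_j(t)\rangle$ and $\rho_j^>(t,t')=\langle c_j(t)c_j^\dagger(t')\rangle$ for one internal state. The Kadanoff-Baym equations then close with the standard melonic self-energy [10–12],

$$\sigma_j^{\lessgtr}(t,t')=\sum_lw_{j-l}\,\rho_j^{\lessgtr}(t,t')\,\rho_l^{\lessgtr}(t,t')\,\rho_l^{\gtrless}(t',t).\tag{2}$$

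These equations define the $N=\infty$ theory. The only other input is that equilibrium correlators are positive-definite functions, a property inherited from finite $N$.

**Theorem 1.** *For every $\mathbf F\neq0$ as above there are constants $0<D_0,D_1<\infty$, given by Eq. (11), such that*

$$\lim_{k\to0}C(\mathbf k,t\,\tau_k)=e^{-|t|},\qquad\frac1{\tau_k}=D_0\frac{k^4}{F^4}+D_1\,\theta(\mathbf k)\frac{k^2}{F^2}.\tag{3}$$

*The convergence is locally uniform in $t$.*

**Theorem 2.** *There are positive constants $c_0,C_0$, depending only on $g$ and $h$, with the following properties.*

*(i) At every tilt, $D_0\le C_0$ and $g^{3/2}/4\le D_1\le C_0$.*

*(ii) If $\mathbf F\parallel\hat x$ and the only hopping with $r_x\neq0$ is $h_{\pm\hat x}=-J_x$, then $D_0\ge c_0$ for all sufficiently large $F$.*

Suppose first that $\ell^2=\sum_rw_r(F_r/F)^2/\sum_rw_r$ is finite. Then $\theta=\ell^2k^2/2+o(k^2)$, so $1/\tau_k\sim D^{(3)}k^4$ with

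$$D^{(3)}=\frac{D_0}{F^4}+\frac{D_1\ell^2}{2F^2}.$$

For the model of Ref. [4], $\ell=0$, and Theorem 2 gives $c_0\le F^4D^{(3)}\le C_0$ at strong tilt. Any $\ell>0$ changes the scaling to $F^{-2}$. Ref. [4] left open whether breaking reflection symmetry modifies the relaxation. Equation (3) shows that in this model it does not.

If instead $w_r\sim|r|^{-d-\alpha}$ with $0<\alpha<2$, then $\theta\sim k^\alpha$ and

$$z=2+\alpha .$$

At $\alpha=2$ the rate is proportional to $k^4\ln(1/k)$. These are the exponents of the "long-range pairing" regime of Ref. [7], now obtained with a tilt and short-range hopping.

We prove Theorem 1 by following an isolated eigenvalue of the linearized equation, as is classical in kinetic theory [13]. Theorem 2 is proved in Appendix B. Below, energy integrals and convolutions carry the measure $d\epsilon/2\pi$, and $(x,y)=\int\bar xy$.

*The propagator.* Let $S_{jl}(t)=\langle\{c_j(t),c_l^\dagger\}\rangle$, $S=S_{00}$, and $G_{jl}(z)=-i\int_0^\infty dt\,e^{izt}S_{jl}(t)$. In equilibrium $\rho^<_j=\nu S_{jj}$ and $\rho^>_j=(1-\nu)S_{jj}$, so Eq. (2) gives

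$$G(z)=\big[z-h+F_j-\Sigma(z+F_j)\big]^{-1},\qquad\Sigma(z)=-ig\int_0^\infty dt\,e^{izt}|S|^2S.\tag{4}$$

Translations act as $G_{j+r,l+r}(z)=G_{jl}(z+F_r)$. For $s>0$ put

$$A_s=-2\,\mathrm{Im}\,G_{00}(\epsilon+is/2),\qquad\Gamma_s=-2\,\mathrm{Im}\,\Sigma(\epsilon+is/2).$$

These are the Fourier transforms of $Se^{-s|t|/2}$ and $g|S|^2Se^{-s|t|/2}$. The limit $A=A_0$ is a probability distribution with mean zero and variance $M=g+\sum_r|h_r|^2$. The limit $\Gamma=\Gamma_0=g\,A*A*A(-\,\cdot)$ has mass $g$ and second moment $3gM$.

Propagation between collisions is described by

$$(P_sy)(\epsilon)=\sum_r|G_{0r}(\epsilon+is/2)|^2\,y(\epsilon+F_r).$$

Evaluating $i(G-G^\dagger)_{00}$ with Eq. (4), in both operator orders, gives the Ward identities

$$P_s(s+\Gamma_s)=A_s=P_s^\dagger(s+\Gamma_s).\tag{5}$$

The following facts are proved in Appendix A.

**Lemma.**

*(a) $A\Gamma\le4$. Both $\|A\|_{3/2}$ and $\sup|\Sigma|$ are bounded in terms of $g$ and $h$ alone.*

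*(b) $A$ and $\Gamma$ are continuous, strictly positive and $O(\epsilon^{-2})$, and $\Gamma/A\le C(1+\epsilon^2)$. Also $S(t)\to0$ as $t\to\infty$.*

*(c) $G$ is bounded and continuous up to the real axis. The operator $(1+\epsilon^2)^{1/2}P_s$ is bounded on $L^2$ and continuously differentiable in norm for $s\ge0$. The functions $P_s1$ and $P_s^\dagger1$ are at most $C/(1+\epsilon^2)$.*

*The density response.* Raise the initial occupation of site $0$ infinitesimally, and consider

$$f=(1-\nu)\rho^<-\nu\rho^>,\qquad\sigma=(1-\nu)\sigma^<-\nu\sigma^>.$$

Both vanish in equilibrium, so the change of the retarded propagator drops out at first order. Per unit perturbation,

$$f_j(t,t')=S_{j0}(t)S^*_{j0}(t')+\sum_l\int_0^t\!dt_1\!\int_0^{t'}\!\!dt_1'\,S_{jl}(t-t_1)\,\sigma_l(t_1,t_1')\,S_{jl}^*(t'-t_1'),$$

$$\sigma_j(t,t')=\nu(1-\nu)\sum_lw_{j-l}\big[|S_{ll}|^2f_j(t,t')+S_{jj}S_{ll}^*f_l(t,t')-S_{jj}S_{ll}f_l(t',t)\big].$$

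In the second line, $S_{jj}$ and $S_{ll}$ have argument $t-t'$. The correlator is $C(\mathbf k,t)=\sum_je^{-i\mathbf k\cdot j}f_j(t,t)$.

The matrix $S_{jl}(t)$ has norm at most one. By Gronwall's inequality, $\sum_j|f_j|$ then grows at most exponentially. For large $s$ we may thus define

$$x(\epsilon)=\sum_je^{-i\mathbf k\cdot j}\int_0^\infty\!\!dt\int_0^\infty\!\!dt'\,e^{i(\epsilon-F_j)(t-t')-s(t+t')/2}f_j(t,t'),$$

and define $y$ in the same way from $\sigma$. The Laplace transform of $C$ is $\hat C(\mathbf k,s)=\int x$. The two equations become

$$x(\epsilon)=\sum_re^{i\mathbf k\cdot r}|G_{0r}(\epsilon+is/2)|^2\,[1+y(\epsilon+F_r)],\qquad y=K_{\mathbf k}x .$$

In the time variable conjugate to $\epsilon$, the self-adjoint operator $K_{\mathbf k}$ is

$$(K_{\mathbf k}x)(t)=g|S|^2x(t)+g(1-\theta)\big[|S|^2x(t)-S^2x(-t)\big].$$

Since $S(-t)=S^*(t)$, we have $K_0\ge0$ and $K_0A_s=\Gamma_s$.

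Now set $\chi(\epsilon)=e^{i\kappa\epsilon}$. Because $\mathbf k\parallel\mathbf F$, we have $e^{i\mathbf k\cdot r}=\chi(\epsilon+F_r)/\chi(\epsilon)$. The wave vector can therefore be moved entirely into the collision term:

$$\hat C=(\chi,P_s\chi)+\big(P_s^\dagger\chi,(1-T)^{-1}T\chi\big),\qquad T=\chi K_{\mathbf k}\bar\chi\,P_s .\tag{6}$$

The operator $K_{\mathbf k}(1+\epsilon^2)^{-1/2}$ is compact, because one factor decays in time and the other in energy. Conjugating a compact operator by $\chi$ is norm continuous in $\kappa$. By the Lemma, $T$ is thus compact, and $T$ and $\partial_sT$ are jointly norm continuous in $(\kappa,s)$.

The kernel of $P_s$ extends analytically to $\mathrm{Re}\,s>0$ as $G_{0r}(\epsilon+is/2)\,G_{0r}(\epsilon+i\bar s/2)^*$. By the analytic Fredholm theorem [14], Eq. (6) holds at every $s>0$ for which $1-T$ is invertible.

*The zero mode.* Let $\mathcal H$ be the Hilbert space with inner product $\langle\phi,\psi\rangle=\int A\Gamma\,\bar\phi\psi$ and norm $\|\cdot\|$. Define the collision integral

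$$\langle\!\langle X\rangle\!\rangle=g\int\prod_{i=1}^4A(\epsilon_i)\;2\pi\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,X .$$

Each marginal of this measure is $A\Gamma$, and its mass is $Z=\int A\Gamma$. Write $\phi_i=\phi(\epsilon_i)$. Let $\mathcal C\phi$ and $\mathcal B\phi$ be the conditional means, given $\epsilon_1$, of $\phi_1+\phi_2-\phi_3-\phi_4$ and of $\phi_4-\phi_2$. Then

$$K_{\mathbf k}(A\phi)=\Gamma\,(1-\mathcal C-\theta\mathcal B)\phi .$$

Both operators are bounded and self-adjoint on $\mathcal H$, and symmetrization gives

$$\langle\phi,\mathcal C\phi\rangle=\tfrac14\langle\!\langle|\phi_1+\phi_2-\phi_3-\phi_4|^2\rangle\!\rangle,\qquad\langle\epsilon,\mathcal B\epsilon\rangle=\tfrac12\langle\!\langle(\epsilon_1-\epsilon_3)^2\rangle\!\rangle .\tag{7}$$

Together with $K_0\ge0$, this shows $0\le\mathcal C\le1$. Since $A>0$ everywhere, the kernel of $\mathcal C$ consists exactly of the affine functions. Also $\mathcal B1=0$.

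Define $\mathcal P\psi=P_0(\Gamma\psi)/A$. By Eq. (5), this is an average of the values $\psi(\epsilon+F_r)$, and

$$W(\psi)\equiv\|\psi\|^2-\|\mathcal P\psi\|^2=\int\sum_r\Gamma(\epsilon)\Gamma(\epsilon+F_r)|G_{0r}(\epsilon)|^2\,\big|\psi(\epsilon+F_r)-\mathcal P\psi(\epsilon)\big|^2 .\tag{8}$$

Choose $r$ with $h_{-r}\ne0$ and $F_r\neq0$. The bounded analytic function $G_{0r}(z)$ behaves as $h_{-r}/z^2$ for $z\to i\infty$, so it is nonzero almost everywhere on the real axis. Hence *$\mathcal P\psi=\psi$ forces $\psi$ to be periodic.*

At $\kappa=s=0$, the operator $T_0=K_0P_0$ has eigenvalue $1$, with right eigenvector $\Gamma$ and left eigenvector $A$. Let $\Gamma\psi\in L^2$ be any right eigenvector with this eigenvalue. Parts (b) and (c) of the Lemma give $\phi=\mathcal P\psi\in\mathcal H$, and hence $\psi=(1-\mathcal C)\phi\in\mathcal H$. Both maps are contractions, so $\|\phi\|=\|\psi\|$. This implies $\mathcal C\phi=0$ and $\psi=\phi$. Thus $\psi$ is both affine and periodic, and is therefore constant.

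Since $(A,\Gamma)=Z>0$, the eigenvalue is algebraically simple. It continues to an isolated eigenvalue $\lambda(\kappa,s)$ of $T$, with continuous eigenvectors and continuous $\partial_s\lambda$ [15].

*The pole.* At $\kappa=0$, Eq. (5) gives $(1-T)\Gamma_s=sK_0P_s1$. Pair this with the left eigenvector and let $s\to0$. Since $(A,K_0P_01)=(P_0^\dagger\Gamma,1)=1$, we obtain

$$\partial_s\lambda(0,0)=-1/Z.\tag{9}$$

Next take $s=0$, and put $q=\epsilon^2/2$. The right and left residuals of the unperturbed eigenvectors are

$$\xi\equiv(T-1)\Gamma=-\chi\Gamma(\mathcal C+\theta\mathcal B)\bar\chi,\qquad(T^\dagger-1)A=P_0^\dagger\xi .$$

The functions $qA$ and $q\Gamma$ are integrable and bounded, so they lie in $L^2$, and $q\in\mathcal H$. Using $\mathcal C1=\mathcal C\epsilon=\mathcal B1=0$ and dominated convergence, we find

$$\xi=\kappa^2\,\Gamma\,\mathcal Cq+o(\kappa^2)+O(\theta|\kappa|)\quad\text{in }L^2,$$

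$$(A,\xi)=-\langle\bar\chi,(\mathcal C+\theta\mathcal B)\bar\chi\rangle=-\kappa^4\langle q,\mathcal Cq\rangle-\theta\kappa^2\langle\epsilon,\mathcal B\epsilon\rangle+o(\kappa^4+\theta\kappa^2).$$

Let $Q=1-\Gamma(A,\cdot)/Z$, and write the perturbed eigenvector as $\Gamma+Qy$. Projecting the eigenvalue equation with $Q$ and with $1-Q$ gives the exact relation

$$Z(\lambda-1)=(A,\xi)+\big(P_0^\dagger\xi,\,[Q(\lambda-T)Q]^{-1}Q\xi\big).$$

On the range of $Q$, the inverse converges in norm to $(1-T_0)^{-1}$. Since $\theta\to0$, the terms $\theta|\kappa|^3$ and $\theta^2\kappa^2$ are both $o(\theta\kappa^2)$. Therefore

$$Z[1-\lambda(\kappa,0)]=D_0\kappa^4+D_1\theta\kappa^2+o(\kappa^4+\theta\kappa^2),\tag{10}$$

with

$$D_0=\langle\mathcal Cq,\,q-\mathcal P\psi\rangle,\qquad\psi=\mathcal Cq+(1-\mathcal C)\mathcal P\psi,\qquad D_1=\frac g2\int_{-\infty}^\infty\!dt\,\big(\partial_t|S|^2\big)^2 .\tag{11}$$

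Here $\Gamma\psi=(1-T_0)^{-1}\Gamma\mathcal Cq$ is real, and $\psi\in\mathcal H$ as before. The formula for $D_1=\langle\epsilon,\mathcal B\epsilon\rangle$ is Parseval's identity applied to Eq. (7). It shows that $D_1>0$.

To see that $D_0>0$, put $\phi=\mathcal P\psi$ and $v=q-\phi$. Equation (11) says $\psi-\phi=\mathcal Cv$, so

$$D_0=\langle v,\mathcal Cv\rangle+\langle\phi,\psi-\phi\rangle=\langle v,\mathcal Cv\rangle-\tfrac12\|\mathcal Cv\|^2+\tfrac12W(\psi).$$

Since $\mathcal C^2\le\mathcal C$,

$$2D_0\ge\langle v,\mathcal Cv\rangle+W(\psi).\tag{12}$$

If $D_0$ vanished, $v$ would be affine and $\psi=\phi=q-v$ would be periodic. A quadratic polynomial is not periodic, so $D_0>0$.

Equations (9) and (10) now give $Z(1-\lambda)=(s+1/\tau_k)(1+o(1))$ as $(\kappa,s)\to0$. In Eq. (6), the coefficient of $1/(1-\lambda)$ tends to

$$(P_0^\dagger1,\Gamma)\,(A,K_0P_01)/Z=1/Z,$$

and the remainder stays bounded. Hence, for every $p>0$,

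$$\tau_k^{-1}\,\hat C(\mathbf k,p/\tau_k)\to\frac1{1+p}.$$

By Bochner's theorem, $C(\mathbf k,t\tau_k)$ is the characteristic function of a probability measure. We have shown that the Stieltjes transform of this measure converges, along a half-line, to that of the Cauchy law. The measures therefore converge weakly, and their characteristic functions converge locally uniformly to $e^{-|t|}$. This proves Theorem 1. ∎

***Outlook*** We have derived the long-wavelength decay of density waves in tilted SYK lattices at every tilt. The $k^4$ law requires no spatial symmetry and no strong field. The range of the interaction controls both the exponent and the dependence on $F$.

Several questions remain. First, our results concern linear response at $N=\infty$, and they do not prove subdiffusion for the Fermi-Hubbard model. Second, we take $k\to0$ at fixed $F$. At strong tilt this limit may set in only at very long wavelengths, and it would be useful to control the crossover from the regime described by the effective Hamiltonian. Finally, wave vectors that are not parallel to the tilt should couple this mode to transverse diffusion.

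***Appendix A: Proof of the Lemma***

*Part (a).* Keeping only $r=0$ in Eq. (5) gives $A_s\ge|G_{00}|^2\Gamma_s\ge A_s^2\Gamma_s/4$, so $A_s\Gamma_s\le4$.

Let $t_0=M^{-1/2}$, so that $|S(t)|\ge1/2$ for $|t|\le t_0$. Take an interval $I$ of length $1/t_0$ and the subset $E=\{\epsilon\in I:A_s>\Lambda\}$. Let $m_I$ and $m_E$ be their masses under $A_s$. The Fourier transform $S_E$ of $A_s1_E$ obeys $|S_E|\ge m_E/2$ for $|t|\le t_0$. Moreover, $\Gamma_s/g$ is the convolution of $A_s$ with the positive measure whose transform is $|S|^2$. Hence

$$\frac{4m_E}\Lambda\ge\int_EA_s\Gamma_s\ge g\int dt\,|S_E|^2|S|^2\ge\frac{gt_0}8m_E^2 .$$

Thus $m_E\le\min(m_I,c/\Lambda)$ with $c=32/(gt_0)$. Integrating against $d\Lambda/(2\sqrt\Lambda)$ gives $\int_IA_s^{3/2}\le2\sqrt{c\,m_I}$.

Letting $s\to0$ shows that $A$ has a density obeying the same bound. Now tile the line with such intervals. The sum of $\sqrt{m_I}$ is bounded in terms of $M$, by Cauchy-Schwarz. This bounds $\|A\|_{3/2}$, and the Hausdorff-Young inequality then bounds $\int dt\,|S|^3$. So $\Sigma$ is bounded and uniformly continuous on the closed upper half-plane.

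*Part (b).* The set $O=\{\Gamma>0\}$ is open and nonempty. The boundary values of $G_{00}$ are nonzero almost everywhere, so $A\ge|G_{00}|^2\Gamma$ is positive almost everywhere on $O$. The convolution formula for $\Gamma$ gives $O\supset O+O-O$. Since $O-O$ contains an interval around zero, $O=\mathbb R$.

We next bound $G$. Let $\mathrm{Im}\,z>0$, $u=G(z)b$, and $R=2(\|h\|+\sup|\Sigma|)$. Split $u=u'+u''$ according to whether $|\mathrm{Re}\,z+F_j|\le R$ or not. On the first set of sites, $\mathrm{Im}\,z-\mathrm{Im}\,\Sigma$ is at least some $c'>0$ independent of $z$. With $\ell^2$ norms, Eq. (4) gives

$$c'\|u'\|^2\le\|u\|\,\|b\|,\qquad R\|u''\|\le\|b\|+\tfrac R2\|u\| .$$

Together these imply $\|G(z)\|\le C$. By the resolvent identity, $G$ extends continuously to the real axis.

The identity $zG|0\rangle=|0\rangle+G(h+\Sigma)|0\rangle$ and its row analogue show that the zeroth column and row of $G$ have norm at most $C/(1+|z|)$. They also show $zG_{00}\to1$ as $|z|\to\infty$. So $A=P_0\Gamma$ is continuous, positive and $O(\epsilon^{-2})$. Convolution passes this decay to $\Gamma$. The bound on $\Gamma/A$ follows from continuity on compact sets, and from $\Gamma/A\le|G_{00}|^{-2}$ at large $\epsilon$. Finally $S\in L^2$, and $S\to0$ by the Riemann-Lebesgue lemma.

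*Part (c).* The row and column bounds give the stated bounds on $P_s1$ and $P_s^\dagger1$. By Schur's test, they also show that $(1+\epsilon^2)^{1/2}P_s$ is bounded.

For differentiability, let $\delta_\eta$ denote the difference under $\epsilon\to\epsilon+\eta$. The resolvent identity and Schur's test give $\|\delta_\eta G_{00}\|_2\le C(|\eta|+\|\delta_\eta\Sigma\|_2)$. In the time domain, with norms in $L^2(0,\infty)$, this reads

$$\|(e^{i\eta t}-1)S\|_2\le C|\eta|+Cg\,\|(e^{i\eta t}-1)|S|^2S\|_2 .$$

Choose a time beyond which $Cg|S|^2\le1/2$. Later times can be absorbed on the left, and earlier times contribute $O(|\eta|)$. Dividing by $|\eta|$ and using Fatou's lemma gives $tS\in L^2$, and so $t|S|^3\in L^1$.

Therefore $\Sigma'$ is bounded and uniformly continuous. The derivative $G'=-G(1-\Sigma')G$ obeys the same row and column bounds as $G$. Schur's test, applied to the derivative of the kernel and to its increments in $s$, completes the proof. ∎

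***Appendix B: Proof of Theorem 2***

All constants here depend only on $g$ and $h$. At real $\epsilon$, define the vectors

$$u_l(r)=G_{lr}(\epsilon)\sqrt{\Gamma(\epsilon+F_r)}.$$

By Eq. (5), $\sum_r|u_l(r)|^2=A(\epsilon+F_l)$. By Eq. (4),

$$[\epsilon+F_l-\Sigma(\epsilon+F_l)]\,u_l(r)=\sqrt{\Gamma(\epsilon+F_l)}\,\delta_{lr}+\sum_jh_{l-j}u_j(r).\tag{13}$$

*Part (i).* Equation (7) gives $D_1\le2M\sup\Gamma$. From $A\Gamma\le4$ we get $Z\le2\int\sqrt{A\Gamma}\le2\sqrt g$. The function $Y=|S|^2$ satisfies $1=Y(0)^2\le\|Y\|_2\|Y'\|_2$ and $g\|Y\|_2^2=Z$. Hence $D_1\ge g^2/(2Z)\ge g^{3/2}/4$.

For $D_0=\langle q,\mathcal Cv\rangle$, Cauchy-Schwarz and Eq. (12) give $D_0\le2\langle q,\mathcal Cq\rangle$. On the energy shell, $q_1+q_2-q_3-q_4=\epsilon_3\epsilon_4-\epsilon_1\epsilon_2$. By Young's inequality,

$$D_0\le2\langle\!\langle\epsilon_1^2\epsilon_2^2\rangle\!\rangle\le2g\,\|\epsilon^2A\|_{4/3}^2\,\|A\|_{4/3}^2 .$$

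Equation (13) at $l=0$ gives the pointwise bound

$$\epsilon^2A\le C\Big[A+\Gamma+\sum_{r:\,h_r\ne0}A(\epsilon+F_r)\Big].$$

By Lemma (a), each term has bounded $L^{4/3}$ norm. This proves (i).

*Part (ii).* We compare each collision with a second one, in which two of the energies are shifted by $\pm F$.

We have $Z\ge gt_0/8$ and $\langle\!\langle1_{|\epsilon_1|>R}\rangle\!\rangle\le M\sup\Gamma/R^2$. So we can fix $R$ such that the region $|\epsilon_1|,|\epsilon_2|\le R$ carries collision measure at least $gt_0/16$. Take $F\ge\max(4R,|J_x|)$ and put $\eta=(J_x/F)^2$.

By Chebyshev's inequality, the integrals of $A(\epsilon\pm F)$, $A(\epsilon\pm2F)$ and $\Gamma(\epsilon\pm F)$ over $|\epsilon|\le R$ are $O(F^{-2})$. Equation (13) at $l=\pm\hat x$ then gives

$$\int_{|\epsilon|\le R}\sum_r\big|Fu_{\pm\hat x}(r)\pm J_xu_0(r)\big|^2=O(F^{-2}).$$

Define

$$b_\pm(\epsilon)=1_{|\epsilon|\le R}\sum_r\min\big\{|u_{\pm\hat x}(r)|^2,\ \eta|u_0(r)|^2\big\}.$$

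Then $b_\pm\le\eta A(\epsilon)$ and $b_\pm\le A(\epsilon\pm F)$. By Cauchy-Schwarz, $\int_{|\epsilon|\le R}(\eta A-b_\pm)=O(F^{-3})$.

Let $\mu$ be the collision measure with $A(\epsilon_1)A(\epsilon_2)$ replaced by $b_+(\epsilon_1)b_-(\epsilon_2)$. Since $\Gamma$ is bounded, the mass of $\mu$ is at least $\eta^2[gt_0/16-O(1/F)]$.

Recall that $q=v+\phi$. With $\Delta_\pm(\epsilon)=\phi(\epsilon\pm F)-\phi(\epsilon)$, we have the identity

$$F^2+F(\epsilon_1-\epsilon_2)=\big[v(\epsilon_1+F)+v(\epsilon_2-F)-v_3-v_4\big]-\big[v_1+v_2-v_3-v_4\big]+\Delta_+(\epsilon_1)+\Delta_-(\epsilon_2).$$

By Eq. (7) and the bounds on $b_\pm$, the square of each bracket has $\mu$-integral at most $4\langle v,\mathcal Cv\rangle$.

The $\epsilon_1$-marginal of $\mu$ is at most $b_+(\epsilon_1)\min\{\Gamma(\epsilon_1),\Gamma(\epsilon_1+F)\}$. In the $r$th term of $b_+$, write

$$\Delta_+=[\phi(\epsilon_1+F)-\psi(\epsilon_1+F_r)]+[\psi(\epsilon_1+F_r)-\phi(\epsilon_1)].$$

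Bound the weight of the first difference by $|u_{\hat x}(r)|^2$, and that of the second by $|u_0(r)|^2$. Equation (8) then gives $\int\Delta_+^2\,d\mu\le4W(\psi)$. The same bound holds for $\Delta_-$.

By Eq. (12), each of the four squared terms has $\mu$-integral at most $8D_0$. The left side of the identity is at least $F^2/2$ on the support of $\mu$. Therefore

$$128\,D_0\ge\frac{F^4}4\,\eta^2\Big[\frac{gt_0}{16}-O(1/F)\Big]=\frac{J_x^4}4\Big[\frac{gt_0}{16}-O(1/F)\Big],$$

which proves (ii). ∎
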